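# Collective motion of globally coupled tent maps obeys a scaling law with an explicit exponent at every golden value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakagawa and Komatsu found numerically that the amplitude $F$ of collective motion in globally coupled tent maps obeys $KF\sim e^{-\alpha/K}$ when the turning point is periodic. We prove this law, up to constant factors, on an open set of initial distributions, and we obtain $\alpha$ in closed form for every such slope. At the golden mean $g$, the exponent is $2\sqrt{15}\arcsin(1/4)\ln g$ and the set is also dense. The hill of collective motion around each golden value is shown to have width of exact order $e^{-\alpha/K}$.

## I. Introduction

A large population of chaotic elements might be expected to have a constant mean field, because the motions of the elements should average out. Globally coupled maps show that this can fail [1,2]. Tent maps give a delicate example, in which the collective motion is extremely small but seems to survive at arbitrarily weak coupling $K$. Nakagawa and Komatsu [3] observed the law $KF\sim e^{-\alpha/K}$ at slopes with a periodic turning point, which they called golden values. They also observed that the hill of $F$ around such a slope has width proportional to $KF$.

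Part of the mechanism is known. Ershov and Potapov [4] traced the motion to the jumps of the invariant density. Formal linearization gives a characteristic equation for the stationary state [5,6]. Morita and Chawanya [7] solved it at the golden mean, and they quote the estimate $e^{-C/K}$ from Refs. [3,6]. The rigorous result closest to ours is that of Keller [8], who proved the *absence* of collective motion at weak coupling when the turning point falls on a fixed point. The lack of a rigorous account of the motion itself is noted in Ref. [9], and later work is reviewed in Ref. [10]. We know of no earlier proof of the scaling law and no earlier formula for $\alpha$.

In the present paper we use the fact that a field of size $A$ is remembered for about $\log_a(1/A)$ steps, where $a$ is the slope. A cutoff of this kind underlies the heuristic estimates [4,6] and the analysis of linear response by Baladi and Smania [11]. We show that it can be imposed with an error equivalent to a bounded number of steps. The amplitude then settles where the truncated equation is marginally stable, and this condition determines $\alpha$.

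## II. Model: globally coupled tent maps

Each element evolves by
$$X_{n+1}=f(X_n)+Kh_n,\qquad f(X)=-a|X|+\frac{a-1}{2},\qquad \sqrt2<a<2,$$
where $h_n$ is the population average of $f(X_n)$. As in Ref. [3], the population is infinite and is described by a density.

Let $\rho_a$ be the invariant density of $T_a(x)=1-a|x|$. Define $\ell$ and $h_*$ by
$$\ell=\frac{a-1}{2}+Kh_*,\qquad h_*=\frac{a-1}{2}-a\ell\int|x|\rho_a\,dx,$$
so that $\ell=(a-1)/2+O(K)$. With $X=\ell x$ and $u_n=K(h_n-h_*)/\ell$, the dynamics is exactly
$$\rho_{n+1}=\mathcal L_{a,u_n}\rho_n,\qquad u_n=K\int T_a\,(\rho_n-\rho_a)\,dx. \tag{1}$$
Here $\mathcal L_{a,u}$ is the Frobenius–Perron operator of $T_a+u$. We write $\mathcal L_a=\mathcal L_{a,0}$.

We take $a$ near a fixed value $g\in(\sqrt2,2)$ and put
$$\kappa=|K|,\qquad \delta=|a-g|.$$
Fix $L$ with $1<L<1/(g-1)$. For small $\kappa$ and $\delta$, all the maps send $I=[-L,L]$ into itself, and $|u_n|\le C\kappa$. The phase space $\mathcal D$ consists of the probability densities on $I$, with the $L^1$ metric.

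The amplitude $F$ is any limit point, as $n\to\infty$, of the standard deviation of $h_0,\dots,h_{n-1}$. We also use
$$A_\infty=\limsup_{n\to\infty}|u_n|,$$
which satisfies $\kappa F\le\ell A_\infty$.

The letters $c,C$ denote positive constants independent of $K$, $a$ and the orbit. We write $\asymp$ for equality up to such factors.

## III. Golden and silver values, and the exponent

A slope is *golden* if $0$ is periodic, and *silver* if $0$ falls on the fixed point $x_f=1/(1+a)$ [3]. From now on $g$ is golden, with period $p\ge3$, and $c_k=T_g^k(0)$.

The response coefficients [6,7] are
$$R_j(a)=\int (T_a^j)'\rho_a\,dx=-\int T_a^j\,d\rho_a,$$
where $d\rho_a$ is the derivative of $\rho_a$ as a measure.

When the orbit of $0$ is finite, step functions with jumps on that orbit are preserved by $\mathcal L_a$, and $\rho_a$ is one of them. At $a=g$, invariance makes the jump at $c_k$ proportional to $w_k=1/(T_g^{k-1})'(c_1)$ for $1\le k\le p$. The jumps sum to zero and $R_0=1$. Hence $\sum w_k=0$, $\sum w_kc_k\neq0$, and
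$$R_j:=R_j(g)=\frac{\sum_{k=1}^p w_kc_{k+j}}{\sum_{k=1}^p w_kc_k}. \tag{2}$$
This sequence has period $p$ and mean zero. For each $p$th root of unity $\omega$, put
$$r_\omega=\frac{\operatorname{sgn}K}{p}\sum_{j=0}^{p-1}R_j\omega^j .$$
Then $r_1=0$ and $KR_j=\kappa\sum_\omega r_\omega\omega^{-j}$.

Let $\mathcal T=\{\tau_1<\tau_2<\cdots\}$ consist of the numbers
$$\frac{|\arg r_\omega|+k\pi}{|\operatorname{Im}r_\omega|}\quad(r_\omega\notin\mathbb R,\ k=0,1,\dots),\qquad \frac1{r_\omega}\quad(r_\omega>0), \tag{3}$$
where $|\arg r_\omega|<\pi$. For $K>0$ this set is never empty, because $\sum r_\omega=1$. For $K<0$ we assume that it is nonempty. Define
$$\alpha_j=\tau_j\ln g,\qquad \alpha=\alpha_1,\qquad \varepsilon=e^{-\alpha/\kappa},$$
with $\alpha_2=\infty$ if $\mathcal T$ has one element.

**Theorem 1 (scaling law).** Fix $\beta\in(\alpha,\alpha_2)$. There are $c,C>0$ such that, for all small $\kappa>0$ and all $a$ with $\delta\le c\varepsilon$, there is a nonempty open set $\mathcal U\subset\mathcal D$ with the following properties.

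1. If $\rho_0\in\mathcal U$, then $c\,e^{-\alpha/\kappa}\le\kappa F\le\ell A_\infty\le C\,e^{-\alpha/\kappa}$.
2. If $\rho_0\notin\mathcal U$, then $A_\infty\le\max(\delta,e^{-\beta/\kappa})$.

In particular, the upper bound holds for every initial density.

**Theorem 2 (generic distributions).** Let $a=g$ and let $K>0$ be small. There is $j_*$, depending only on $g$, such that every $\rho_0$ in a residual subset of $\mathcal D$ has $A_\infty\asymp e^{-\alpha_j/K}$ for some $j\le j_*$. If $g$ is the golden mean, then $\mathcal U$ is dense.

**Theorem 3 (width of the hill).** For small $\kappa$, there is a silver value $s$ on each side of $g$ such that $|s-g|\asymp\varepsilon$ and, at $a=s$, every $\rho_n$ converges to $\rho_s$ in $L^1$.

At the golden mean $g=(1+\sqrt5)/2$ we have $p=3$ and $R_{1,2}=-(5\pm\sqrt5)/10$, as in Ref. [7]. For $K>0$, the two nonzero $r_\omega$ are $\frac12\pm\frac{i}{2\sqrt{15}}$. Thus
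$$\tau_j=2\sqrt{15}\left[\arcsin\tfrac14+(j-1)\pi\right],\qquad \alpha=2\sqrt{15}\,\arcsin\tfrac14\,\ln g\approx0.942. \tag{4}$$

## IV. Response of the population: a memory of finite length

Functions are supported in $I$, and $\operatorname{Var}$ is the total variation on $\mathbb R$. The symbol $\mathcal L^{(j)}$ denotes a product of $j$ operators $\mathcal L_{a,u}$ with the same $a$ and small fields $u$.

We need three standard estimates. Two of our maps differ by an affine change of the image, so
$$\|(\mathcal L_{a,u}-\mathcal L_{a',u'})\psi\|_1\le C(|a-a'|+|u-u'|)\operatorname{Var}\psi. \tag{5}$$

On an interval $J$, the variation of $\psi1_J$ is at most $2\operatorname{Var}_J\psi+2|J|^{-1}\int_J|\psi|$. The last term is absent for a half-line. Summing over branches gives the Lasota–Yorke inequality [12]
$$\operatorname{Var}\mathcal L^{(j)}\psi\le2a^{-j}\operatorname{Var}\psi+2D^{-1}\|\psi\|_1, \tag{6}$$
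where $D$ is the length of the shortest image of a bounded branch of the composed map. For $j=2$ we have $D=a(1+u)$, where $u$ is the first field. For powers of $T_a$,
$$D\ge\Delta_a:=\inf\{|T_a^k(0)|:T_a^k(0)\ne0\},$$
because an image can be shortened only by being cut at $0$.

The third estimate is that, for some $\theta<1$,
$$\operatorname{Var}\mathcal L^{(j)}\psi\le C\theta^j\operatorname{Var}\psi\qquad\text{if }\int\psi=0. \tag{7}$$
For $\mathcal L_g$ this is the spectral gap of a mixing piecewise expanding map [13]. Indeed $T_g$ is topologically exact on $[1-g,1]$, and an iterate sends $I$ into that interval.

The estimate extends to nearby operators by the usual argument (compare Ref. [14]). Since $a^2>2$, iterating (6) with $j=2$ gives $\operatorname{Var}\mathcal L^{(m)}\psi\le C\lambda_0^m\operatorname{Var}\psi+C\|\psi\|_1$ with $\lambda_0<1$. By (5), $\|\mathcal L^{(m)}\psi\|_1/\operatorname{Var}\psi$ is small if $m$ is large and the perturbation is then taken small. So every block of $2m$ operators halves the variation, which gives (7). We also obtain $\operatorname{Var}\rho_a\le C$ and $|R_j(a)|\le C$.

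Estimate (7) does not locate the end of the memory precisely enough, so we refine it. Fix $\vartheta\in(\theta,1)$ and put
$$N(A)=\lfloor\log_a(1/A)\rfloor,\qquad \|\psi\|_A=\|\psi\|_1+A\operatorname{Var}\psi.$$
Call a small number $A>0$ *admissible* if $A\ge\delta$ or if $\Delta_a\ge c_*\delta$. The second case is used only in Sec. VIII, where the constant $c_*$ is fixed.

**Lemma 1.** Suppose that $A$ is admissible, that the fields in $\mathcal L^{(j)}$ are bounded by $A$, and that $\int\psi=0$. Then
$$\|\mathcal L^{(j)}\psi\|_1\le C\vartheta^{\,j-N(A)}\|\psi\|_A\qquad(j\ge0).$$

*Proof.* First let $A\ge\delta$ and $N=N(A)$. Then $N\delta\le C$, so $g^{-N}\le CA$. Since $\Delta_g>0$, (6) gives $\operatorname{Var}\mathcal L_g^N\psi\le C\|\psi\|_A$. By (7), the claimed bound holds for $\mathcal L_g^j$ when $j\ge N$. For $j<N$ it follows from contraction in $L^1$.

Next, suppose that the bound holds for the powers of one operator $\mathcal M$, whose parameters are within $O(A)$ of those of each factor $\mathcal L_{a,u_k}$. Write
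$$\mathcal L^{(j)}\psi-\mathcal M^j\psi=\sum_{k<j}\mathcal M^{j-1-k}\phi_k,\qquad \phi_k=(\mathcal L_{a,u_k}-\mathcal M)\mathcal L^{(k)}\psi.$$
Each $\phi_k$ has mean zero, and (5) and (7) give $\|\phi_k\|_A\le CA\theta^k\operatorname{Var}\psi$. Since $\sum(\theta/\vartheta)^k$ converges, the bound passes to $\mathcal L^{(j)}$. Taking $\mathcal M=\mathcal L_g$ settles the case $A\ge\delta$.

If $A<\delta$, put $k=N(A)-N(\delta)$. By (6) and $\Delta_a\ge c_*\delta$, we have $\|\mathcal L_a^k\psi\|_\delta\le C\|\psi\|_A$. The result at scale $\delta$ now gives the bound for powers of $\mathcal L_a$ at scale $A$. Apply the previous paragraph with $\mathcal M=\mathcal L_a$. ∎

Consider two orbits driven by fields $u_n$ and $\tilde u_n$, and put $v_n=\tilde u_n-u_n$. Telescoping gives
$$\tilde\rho_n-\rho_n=\tilde{\mathcal L}^{(n)}(\tilde\rho_0-\rho_0)+\sum_{j=1}^n\mathcal L_{a,\tilde u_{n-1}}\cdots\mathcal L_{a,\tilde u_{n-j+1}}\big[\rho_{n-j+1}(\cdot-v_{n-j})-\rho_{n-j+1}\big]. \tag{8}$$
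When integrated against $T_a$, the $j$th term becomes $\mathcal R_{n,j}v_{n-j}$, where
$$\mathcal R_{n,j}=-\int_0^1\!dt\int\Phi(x+tv_{n-j})\,d\rho_{n-j+1}(x), \tag{9}$$
$$\Phi=T_a\circ(T_a+\tilde u_{n-1})\circ\cdots\circ(T_a+\tilde u_{n-j+1}).$$

For a single orbit, define $\Gamma_n=\|\mathcal L^{(n)}(\rho_0-\rho_a)\|_1$. This sequence is nonincreasing. It tends to zero, by (7) and approximation of $\rho_0$ by densities of bounded variation.

**Proposition 1.** Let $A$ be admissible and $N(A)\le M\le n$. Suppose that $|u_m|\le A$ for $n-M\le m<n$, and that $u_n$ is given by (1). The earlier fields need not be self-consistent. Then
$$\Big|u_n-K\sum_{j=1}^{N(A)}R_j(a)u_{n-j}\Big|\le C\kappa\,(A+\theta^M+\Gamma_n). \tag{10}$$
Moreover,
$$\sum_{j\le N(\delta)}|R_j(a)-R_j|\le C. \tag{11}$$

*Proof.* Apply (8) with the given orbit as the tilded one and $\rho_a$ as the other. Integrate against $T_a$. The first term is $O(\Gamma_n)$, and we split the sum into three parts.

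- For $j\le N(A)$, we have $|\Phi(x+tu_{n-j})-T_a^j(x)|\le CAa^j$. Replacing $\mathcal R_{n,j}$ by $R_j(a)$ costs at most $\sum_{j\le N(A)}CA^2a^j\le CA$.
- For $N(A)<j\le M$, the bracket in (8) has $\|\cdot\|_A\le CA$. These terms total $O(A)$ by Lemma 1.
- The terms with $j>M$ total $O(\theta^M)$ by (7).

This proves (10). For (11), write
$$R_j(a)-R_j=-\int(T_a^j-T_g^j)\,d\rho_a-\int T_g^j\,d(\rho_a-\rho_g).$$
The first integral is $O(\delta g^j)$. In the second, use
$$\rho_a-\rho_g=\sum_{k\ge0}\mathcal L_a^k(\mathcal L_a-\mathcal L_g)\rho_g.$$
The $k$th term has $L^1$ norm $O(\delta)$ and variation $O(\theta^k)$. It therefore contributes at most $C\min(\delta g^j,\theta^k)\le C(\delta g^j\theta^k)^{1/2}$. Summing over $k$ and over $j\le N(\delta)$ gives (11). ∎

Define
$$E_N(z)=1-K\sum_{j=1}^NR_jz^j,$$
and let $z$ act on sequences by $(zu)_n=u_{n-1}$. If $A\ge\delta$ and $N\le M$, then under the hypotheses of Proposition 1,
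$$|(E_Nu)_n|\le C\kappa\big[(1+|N-N(A)|)A+\theta^M+\Gamma_n\big]. \tag{12}$$

## V. Discrete levels of the amplitude

Keep $\kappa N$ bounded. Summing geometric series gives
$$|1-E_N(z)|\le\frac{C\kappa}{\min_\omega|z-\omega|}\qquad(|z|\le e^\kappa). \tag{13}$$
So all zeros in this disc lie within $O(\kappa)$ of the roots of unity. For bounded $\lambda$, a Riemann sum gives
$$E_N(\omega e^{-\kappa\lambda})=\chi_\omega(\lambda,\kappa N)+O(\kappa),\qquad \chi_\omega(\lambda,\tau)=1-r_\omega\frac{1-e^{-\lambda\tau}}{\lambda}. \tag{14}$$

We locate the imaginary zeros of $\chi_\omega$ in the usual way for delay equations. Write $r=r_\omega$. A zero $\lambda\ne0$ satisfies $re^{-\lambda\tau}=r-\lambda$. If it is imaginary, taking moduli gives $\lambda=2i\operatorname{Im}r$. Then $r-\lambda=\bar r$, and
$$\tau\operatorname{Im}r\equiv\arg r\pmod\pi.$$
The point $\lambda=0$ is a zero exactly when $r\tau=1$. Thus imaginary zeros occur precisely for $\tau\in\mathcal T$.

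These zeros are simple and cross to the right as $\tau$ increases. In the first case, $\partial_\lambda(\lambda\chi_\omega)=1-\tau\bar r\ne0$ and
$$\operatorname{Re}\Big(\frac{d\lambda}{d\tau}\Big)^{-1}=\operatorname{Re}\Big(\frac1{\lambda\bar r}-\frac\tau\lambda\Big)=\frac1{2|r|^2}>0.$$
In the second case, $\partial_\lambda\chi_\omega=r\tau^2/2$ and $d\lambda/d\tau=2r^2$.

Zeros with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le2|r|$, and there are none at $\tau=0$. By continuity, there are no zeros with $\operatorname{Re}\lambda>0$ for $\tau\le\tau_1$.

**Lemma 2.** Fix $\tau_0\ge0$, and let $\nu$ label the imaginary zeros of all the functions $\chi_\omega(\cdot,\tau_0)$. There are $\sigma,d_0>0$ such that, when $\kappa$ and $t=\kappa N-\tau_0$ are small,
$$\frac1{E_N(z)}=\sum_\nu\frac{\kappa b_\nu}{1-z/z_\nu}+\sum_{m\in\mathbb Z}S_mz^m \tag{15}$$
near the unit circle, with the following properties.

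1. Each $z_\nu$ is a simple zero of $E_N$ within $O(\kappa)$ of a root $\omega\ne1$, and $|b_\nu|\asymp1$.
2. We have $|S_0|\le C$, and $|S_m|\le C\kappa e^{-\sigma\kappa|m|}$ for $m\ne0$.
3. If $|t|\ge d_0\kappa$, then $-\ln|z_\nu|$ has the sign of $t$ and modulus $\asymp\kappa|t|$.
4. If $\tau_0\le\tau_1$, then $S_m=0$ for $m<0$.

*Proof.* Choose $\sigma<1$ so that the strip $|\operatorname{Re}\lambda|\le\sigma$ contains only the imaginary zeros. By (13), (14) and Rouché's theorem, the annulus $e^{-\sigma\kappa}\le|z|\le e^{\sigma\kappa}$ contains exactly one zero of $E_N$ for each $\nu$, namely
$$z_\nu=\omega\exp[-\kappa\lambda_\nu(\tau_0+t)+O(\kappa^2)].$$
Here $\lambda_\nu(\tau)$ is the continuation of the imaginary zero. Also $|E_N|\ge c$ on both boundary circles. The residues satisfy $1/b_\nu=-\kappa z_\nu E_N'(z_\nu)\to\partial_\lambda\chi_\omega\neq0$. Together with the crossing direction, this proves properties 1 and 3.

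Compute $S_m$ on the outer circle for $m\ge0$, and on the inner circle for $m<0$. The pole terms contribute nothing to these integrals. Now write
$$\frac1{E_N}=1+(1-E_N)+\frac{(1-E_N)^2}{E_N}.$$
The second term has coefficients $O(\kappa)$, supported on $1\le m\le N$. By Parseval's identity, the third has $L^1$ norm $O(\kappa^2N)=O(\kappa)$ on either circle. This proves property 2.

If $\tau_0\le\tau_1$, then (13) and (14) exclude zeros inside the inner circle, which gives property 4. ∎

Let $G_m$ be the Laurent coefficients of $1/E_N$ on the unit circle. Cover a bounded range of $\kappa N$ by finitely many of the neighborhoods in Lemma 2. We obtain
$$\sum_m|G_m|\le\frac Ct\qquad\text{whenever } t:=\operatorname{dist}(\kappa N,\mathcal T)\ge d_0\kappa. \tag{16}$$

For such $N$, any bounded sequence satisfies
$$\limsup|u_n|\le\frac Ct\limsup|(E_Nu)_n|. \tag{17}$$
To see this, take a two-sided limit of translates of $u$ that attains the left side at time $0$, and convolve its image under $E_N$ with $G$.

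**Proposition 2.** Fix any $\beta>0$, and let $\kappa,\delta$ be small. If $A_\infty\ge\max(\delta,e^{-\beta/\kappa})$, then $A_\infty\asymp e^{-\alpha_j/\kappa}$ for some $j$ with $\alpha_j\le\beta$.

*Proof.* Take $A=2A_\infty$ and $N=N(A)$ in (12). Let $n\to\infty$ and then $M\to\infty$. This gives $\limsup|(E_Nu)_n|\le C\kappa A_\infty$. By (17), $\operatorname{dist}(\kappa N,\mathcal T)\le C\kappa$.

Thus $N=\tau_j/\kappa+O(1)$ for some $j$. Since $N\delta\le C$, we have $A_\infty\asymp a^{-N}\asymp g^{-N}\asymp e^{-\alpha_j/\kappa}$. Finally, $\alpha_j\le\beta+C\kappa$, and the discreteness of $\mathcal T$ gives $\alpha_j\le\beta$ for small $\kappa$. ∎

## VI. Scaling law of collective motion at golden values

We now show that an orbit which reaches the highest level stays there. For an integer $d$, put
$$N_d=\lfloor\tau_1/\kappa\rfloor+d,\qquad A_d=g^{-N_d}\asymp g^{-d}\varepsilon.$$
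Fix $M\asymp1/\kappa$ with $M\ge2\tau_1/\kappa$ and $\theta^M\le\varepsilon^2$. Lemma 2 is used with $\tau_0=\tau_1$. The integer $d$ is always fixed before $\kappa$ is taken small, and $c,C$ do not depend on it.

**Lemma 3.** For every $B_0$ there is $B\ge B_0$ with the following property. Suppose that $\delta\le\varepsilon$, $\Gamma_{n_0}\le\varepsilon^2$, and $|u_m|\le B_0\varepsilon$ for $n_0-M\le m<n_0$. Then $|u_n|\le B\varepsilon$ for all $n\ge n_0$.

*Proof.* Take $N=N_{-d}$ and $A=A_{-d}\ge B_0\varepsilon$, with $d$ large. By Lemma 2, $G_m=0$ for $m<0$, $G_0=1$, $|G_m|\le C\kappa$ for $m>0$, and $\sum|G_m|\le C/(d\kappa)$.

Let $u^+$ equal $u$ from time $n_0$ on, and zero before. For $n\ge n_0$, the sequence $E_Nu^+$ differs from $E_Nu$ by $O(B_0\varepsilon)$, and only during the first $N$ steps.

Suppose that $|u_m|\le A$ for $n_0-M\le m<n$. Then (12) gives $|(E_Nu)_m|\le C\kappa A$ for $n_0\le m\le n$. From $u^+=G*E_Nu^+$ we obtain
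$$|u_n|\le CA/d+CB_0\varepsilon.$$
This is at most $A$ if $d$ is large, and induction completes the proof. ∎

For the lower bound, take $N=N_d$ with $d$ large and positive. Define
$$Q_\nu(z)=\frac{E_N(z)}{1-z/z_\nu},\qquad \xi^\nu=\kappa Q_\nu u,\qquad |\xi_n|=\max_\nu|\xi_n^\nu|,\qquad e=E_Nu.$$
The polynomial $Q_\nu$ has degree less than $N$. Its coefficients are bounded, because $|z_\nu|^{\pm N}\le C$ and $\kappa N\le C$. Also $Q_\nu(1)=O(1)$, since $z_\nu$ stays away from $1$. The definition of $Q_\nu$, and (15) multiplied by $E_N$, give
$$\xi_n^\nu=z_\nu^{-1}\xi_{n-1}^\nu+\kappa e_n, \tag{18}$$
$$u_n=\sum_\nu b_\nu\xi_n^\nu+\sum_{m\ge0}S_me_{n-m}. \tag{19}$$

**Lemma 4.** There is $d_1$ such that the following holds for every $d\ge d_1$, every $B\ge1$, and all sufficiently small $\kappa$. Suppose that $\delta\le A_d$, $\Gamma_{n_0}\le\varepsilon^2$, and $|u_n|\le B\varepsilon$ for all $n\ge n_0-M$. Put $M_1=\lceil\kappa^{-3/2}\rceil$.

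(a) For $n\ge n_0+M_1$, we have $|u_n-\sum_\nu b_\nu\xi_n^\nu|\le C'\kappa\varepsilon$, where $C'$ may depend on $B$ and $d$.

(b) If $|\xi_{n_0-1}|\ge2A_d$, then $|\xi_n|\ge A_d$ for all $n\ge n_0$.

*Proof.* By (12), $|e_n|\le C'\kappa\varepsilon$ for $n\ge n_0$. Apply (19) to $u$ with its values before $n_0-M$ replaced by zero. The terms from times before $n_0$ total at most $C'\varepsilon e^{-\sigma\kappa M_1}\le\kappa\varepsilon$. The other terms total at most $C'\kappa\varepsilon$. This proves (a).

By Lemma 2 and (18), $|\xi_n|$ changes by at most $C'\kappa^2\varepsilon$ in one step. The total change over $O(M_1)$ steps is thus less than $A_d$, so (b) holds up to time $n_0+2M_1$.

For later $n$ we use induction. If $|\xi_{n-1}|>2A_d$, the bound on one step suffices. Otherwise $|\xi_m|\le3A_d$ throughout the preceding $M$ steps. By (a), $|u_m|\le CA_d$ on those steps, with $C$ independent of $B$ and $d$.

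Applying (12) at this smaller scale gives $|e_n|\le C\kappa A_d$. Then (18) and property 3 of Lemma 2 yield
$$|\xi_n|\ge(1+cd\kappa^2)|\xi_{n-1}|-C\kappa^2A_d\ge A_d,$$
provided $d\ge C/c$. ∎

*Proof of Theorem 1.* Define
$$\mathcal U=\{\rho_0:A_\infty>\max(\delta,e^{-\beta/\kappa})\},$$
so that statement 2 holds. Since $\beta<\alpha_2$, Proposition 2 gives $C_1\ge1$ such that $\varepsilon/C_1\le A_\infty\le C_1\varepsilon$ on $\mathcal U$.

Take $B_0=2C_1$, and take $B$ from Lemma 3. Then choose $d$ large, and finally require $\delta\le cA_d$ with $c$ small. Consider the condition
$$\Gamma_{n_0}<\varepsilon^2,\qquad |u_m|<B_0\varepsilon\quad(n_0-M\le m<n_0),\qquad |\xi_{n_0-1}|>2A_d. \tag{20}$$

Suppose that $\rho_0\in\mathcal U$. The first two inequalities hold for all large $n_0$. By Lemma 4(a), $|\xi_n|\ge c\varepsilon/C_1$ infinitely often, and this exceeds $2A_d$ for large $d$. Hence (20) holds at some time.

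Conversely, suppose that (20) holds. Lemmas 3 and 4 give $|\xi_n|\ge A_d$ for all $n\ge n_0$. For any constant $\bar u$ with $|\bar u|\le2B\varepsilon$, the bounds on $Q_\nu$ imply
$$A_d\le|\xi_n|\le C\Big[\frac1N\sum_{j=0}^{N-1}(u_{n-j}-\bar u)^2\Big]^{1/2}+C\kappa B\varepsilon.$$
The last term is below $A_d/2$ for small $\kappa$. Move it to the left, square, and average over a long time interval, with $\bar u$ equal to the mean over that interval. We obtain $\kappa F\ge cA_d$. In particular $\rho_0\in\mathcal U$, by the restriction on $\delta$.

Thus $\mathcal U$ is exactly the set on which (20) holds for some $n_0$, and statement 1 follows. For fixed $n_0$, condition (20) consists of finitely many strict inequalities between continuous functions of $\rho_0$. So $\mathcal U$ is open.

To see that $\mathcal U$ is nonempty, start from $\rho_a$ and impose the field
$$u_m=\varepsilon\operatorname{Re}(\zeta z_\nu^{-m}),\qquad 0\le m<M,$$
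with $\zeta=1$ or $i$. Let (1) determine the field from time $n_0=M$ on. Then $\Gamma_n=0$, and $|u_m|<2\varepsilon$ for $m<M$. Since $\kappa Q_\nu(z_\nu)=1/b_\nu$, one choice of $\zeta$ gives $|\xi_{M-1}|\ge c\varepsilon>2A_d$.

Hence (20) holds. Lemmas 3 and 4 use self-consistency only from time $n_0$ on, so they apply. The density $\rho_M$, taken as a new initial condition, belongs to $\mathcal U$. ∎

The proof also gives the form of the motion. By Lemma 4(a) and (18), it is a sum of harmonic modes with slowly varying amplitudes, up to a relative error $O(\kappa)$. At the golden mean with $K>0$ there is one conjugate pair, of angular frequency $2\pi/3+K/\sqrt{15}+O(K^2)$.

## VII. Collective motion is generic: escape from the lower levels

In this section $a=g$ and $K>0$. All terms $o(1)$ refer to $K\to0$ and are uniform in the orbit.

Choose $\omega$ with $\gamma:=\operatorname{Re}r_\omega>0$. Choose $\eta\in(0,\gamma)$ different from every $\operatorname{Re}r_{\omega'}$, and choose $V>2g/(g^2-2)$. Put
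$$H=gL,\qquad \hat c=\frac1p\sum_{j=0}^{p-1}c_j\omega^j,\qquad m_0=\min_{\omega'}\inf_{\operatorname{Re}\lambda=\eta}\Big|1-\frac{r_{\omega'}}\lambda\Big|>0.$$
By (2), $r_\omega$ is a multiple of $\hat c$, so $\hat c\ne0$.

**Lemma 5.** Suppose that $\tau$ satisfies $q:=HVe^{-\eta\tau}/\eta<m_0$ and
$$\Big|\frac{\hat c}{r_\omega}\Big|>\frac{2He^{-\gamma\tau}}\gamma+\frac q{m_0-q}\,\frac H{2\sqrt{\eta(\gamma-\eta)}}. \tag{21}$$
Fix $\tau_*>\tau$ and put $A_*=g^{-\tau_*/K}$. For small $K$, each set
$$Z_m=\{\rho_0:|u_n|\le A_*\text{ for all }n\ge m\}$$
is closed and nowhere dense.

*Proof.* Closedness follows from continuity. Suppose that $Z_m$ has an interior point. We may choose it to be a density $\rho_0$ of bounded variation with a positive lower bound on $I$.

For all sufficiently late $n$, (6) with $j=2$ gives $\operatorname{Var}\rho_n\le V$. Equation (8) and Lemma 1 give $\|\rho_n-\rho_g\|_1\le CA_*/K$. Choose $n_1\ge m$ beyond which both bounds hold.

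We first construct a perturbation that the mean field cannot detect before time $n_1$. Let $J\subset(0,1)$ be a fixed small interval centered at $x_f$. Each map $T_g+u_n$ is affine on $J$ and covers $J$. By topological exactness, there are points $x_1<y<x_2$ inside $J$ and an integer $k_0$ such that $T_g^{k_0}x_1=T_g^{k_0}x_2=x_f$ and $T_g^{k_0}y$ lies on the cycle of $0$.

Write $y=tx_1+(1-t)x_2$. Place masses $1$, $-t$ and $-(1-t)$ at $y$, $x_1$ and $x_2$. Spread each mass uniformly over a centered interval of length at most $A_*$. The resulting function $\psi$ satisfies $\int\psi=\int x\psi=0$ and $\|\psi\|_1=2$.

Pull $\psi$ back through the first $n_1$ maps, along the branches inside $J$, to a function $\psi_0$. For small $\mu>0$, the density $\tilde\rho_0=\rho_0+\mu\psi_0$ lies in $Z_m$. The two vanishing moments give $\tilde u_n=u_n$ for $n\le n_1$.

Move the time origin to $n_1$. By (8), the bounded sequence $v=\tilde u-u$ satisfies
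$$v_n=\varphi_n+K\sum_{j=1}^n\mathcal R_{n,j}v_{n-j},\qquad \varphi_n=\mu K\int T_g\,\tilde{\mathcal L}^{(n)}\psi\,dx.$$
The oscillation of $T_g$ on $I$ is $H$. Hence $|\varphi_n|\le\mu KH$, and (9) gives $|\mathcal R_{n,j}-R_j|\le HV$.

For $\tau/K$ steps, perturbed trajectories stay within $CA_*g^{\tau/K}$ of unperturbed ones. It follows that
$$\varphi_n=\mu K\,[T_g^{n+1}y-x_f+o(1)]\qquad(k_0\le n\le\tau/K), \tag{22}$$
and that, for $j\le\tau/K$,
$$|\mathcal R_{n,j}-R_j|\le Cg^j\big(A_*+\|\rho_{n-j+1}-\rho_g\|_1\big)=o(1).$$

Write $E_\infty v=\varphi+e$, where
$$E_\infty(z)=1-K\sum_{j\ge1}R_jz^j=1-K\sum_{\omega'}\frac{r_{\omega'}z}{\omega'-z}.$$
Use the norm $\|v\|^2=\sum_{n\ge0}|v_n|^2e^{-2\eta Kn}$. Young's inequality and the bounds on $\mathcal R_{n,j}-R_j$ give $\|e\|\le(q+o(1))\|v\|$.

On the circle $|z|=e^{-\eta K}$ we have $|E_\infty|\ge m_0-o(1)$. Parseval's identity therefore gives $\|\varphi+e\|\ge(m_0-o(1))\|v\|$. Consequently,
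$$\|e\|\le\Big(\frac q{m_0-q}+o(1)\Big)\|\varphi\|,\qquad \|\varphi\|\le\frac{\mu KH(1+o(1))}{\sqrt{2\eta K}}.$$

The function $E_\infty$ has a zero $z_0=\omega e^{-K(r_\omega+o(1))}$ inside the unit disc. Since $v$ is bounded,
$$\sum_n\varphi_nz_0^n=-\sum_ne_nz_0^n.$$
By (22), the left side has modulus at least
$$\mu\Big[\Big|\frac{\hat c}{r_\omega}\Big|-\frac{2He^{-\gamma\tau}}\gamma-o(1)\Big].$$
By the Cauchy–Schwarz inequality, the right side has modulus at most $\|e\|(1+o(1))/\sqrt{2(\gamma-\eta)K}$. These bounds contradict (21). ∎

*Proof of Theorem 2.* The hypotheses of Lemma 5 hold for all large $\tau$. Outside the meagre set $\bigcup_mZ_m$ we have $A_\infty\ge A_*$. Proposition 2, with $\beta=\tau_*\ln g$, gives the first assertion.

At the golden mean,
$$\gamma=\tfrac12,\qquad |r_\omega|^2=\tfrac4{15},\qquad |\hat c|^2=\tfrac29,\qquad H<g^2<3.$$
Take $V=6$, $\eta=0.4$, $\tau=25$ and $\tau_*=26$. Then
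$$m_0\ge\frac{0.1}{0.1+|r_\omega|}>0.16,\qquad q<45e^{-10}<0.0021.$$
The right side of (21) is below $0.11$, and the left side is $\sqrt{5/6}>0.9$.

By (4), $\tau_2>26$. Proposition 2 therefore leaves only the level $j=1$. A residual set of densities thus has $A_\infty\asymp\varepsilon$ and lies in $\mathcal U$, which is dense by Baire's theorem. ∎

## VIII. Width of hills and disappearance of valleys

We construct silver values whose response agrees with that of $g$ for a while and then stops.

Differentiating $T_a^{k+1}(0)=1-a|T_a^k(0)|$ at $a=g$ gives
$$w_{k+1}\partial_ac_{k+1}=w_k\partial_ac_k+w_kc_k/g\qquad(1\le k<p).$$
Hence $w_p\partial_ac_p=g^{-1}\sum w_kc_k\ne0$, and $|T_a^p(0)|\asymp\delta$.

On a fixed neighborhood $|x|\le x_0$ we have
$$T_a^p(x)=T_a^p(0)+\iota\Lambda|x|,\qquad \iota=\pm1,\qquad \Lambda=a^p>2\sqrt2,$$
and the intermediate iterates stay away from $0$. Put $y_l=\iota T_a^{pl}(0)$. As long as these points remain in the neighborhood, $y_{l+1}=y_1+\Lambda|y_l|$. For $l\ge2$ this gives
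$$y_l=\Lambda^{l-1}|y_1|+y_1\frac{\Lambda^{l-1}-1}{\Lambda-1}\asymp\Lambda^l\delta,$$
and these values increase with $l$ and exceed $|y_1|$.

Choose a preimage $x_*$ of $x_f$ under an iterate of $T_g$, with $0<\iota x_*<x_0$. Its orbit avoids $0$, so it continues to a preimage $x_*(a)$ for nearby slopes. For each large $m$, move $a$ away from $g$, on either side, until $y_m$ first equals $\iota x_*(a)$. This produces silver values $s=s_m^\pm$ with
$$\delta\asymp g^{-pm},\qquad \Delta_s\ge c_*\delta,$$
where $c_*$ is independent of $m$.

The orbit of $0$ under $T_s$ reaches $x_f$ within $N(\delta)+C$ steps. The measure $d\rho_s$ is supported on this orbit and has total mass zero. Thus
$$R_j(s)=0\qquad(j>N(\delta)+C). \tag{23}$$

*Proof of Theorem 3.* Let $a=s_m^\pm$ with $\delta\ge C_0\varepsilon$, where $C_0$ is a large constant. Proposition 2 excludes $A_\infty\ge\delta$.

Suppose that $0<A_\infty<\delta$. The scale $2A_\infty$ is admissible, so (10), (11) and (23) give
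$$\limsup|(E_{N(\delta)}u)_n|\le C\kappa A_\infty.$$
On the other hand, $\tau_1-\kappa N(\delta)\ge\kappa(\log_gC_0-C)$. By (17),
$$A_\infty\le\frac{CA_\infty}{\log_gC_0-C},$$
which is impossible for large $C_0$.

Hence $u_n\to0$, and (7) and (8) give $\rho_n\to\rho_s$ in $L^1$. Since $|s_m^\pm-g|\asymp g^{-pm}$, we can choose $m$ on each side with $C_0\varepsilon\le\delta\le C\varepsilon$. ∎

Define the hill of $g$ as the largest interval of slopes around $g$ on which some initial density has $A_\infty>0$. Theorems 1 and 3 show that its width satisfies
$$W\asymp e^{-\alpha/\kappa}\asymp\kappa F,$$
with $F$ taken on $\mathcal U$ at $a=g$. Reference [3] observed the same relation for the width at half height.

The two results also locate the disappearance of each valley $s_m^\pm$. For small $\kappa$, the stationary density there attracts every density if $\alpha/\kappa\ge\ln(1/\delta)+C$. Collective motion exists if $\alpha/\kappa\le\ln(1/\delta)-C$. This is the logarithmic dependence of the critical coupling on $|s-g|$ reported in Ref. [3].

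## IX. Discussion: which distributions obey the law?

The exponent (3) depends on the phase of $r_\omega$ as well as on the linear growth rate $\operatorname{Re}r_\omega$. In fact, linear instability is not necessary for collective motion. At the golden mean with small $K<0$, the characteristic roots found in Ref. [7] have modulus $\sqrt{1+K}<1$. Theorem 1 nevertheless gives collective motion on an open set of densities, with
$$\alpha=2\sqrt{15}\,\big(\pi-\arcsin\tfrac14\big)\ln g\approx10.77.$$

Some questions remain open. For $K>0$, we have proved that $\mathcal U$ is dense only at the golden mean. At other golden values, generic densities may in principle occupy finitely many lower levels, and we have not shown that those levels are occupied at all. We have also not decided whether the particular uniform density used in Ref. [3] belongs to $\mathcal U$.

Our estimates concern the infinite population and fix the amplitude up to constant factors. They do not resolve the small-scale collective chaos reported in Ref. [15], whose study would require the response beyond the cutoff $N(A)$.

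## References

1. K. Kaneko, Phys. Rev. Lett. **65**, 1391 (1990).
2. A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **72**, 1644 (1994).
3. N. Nakagawa and T. S. Komatsu, Phys. Rev. E **57**, 1570 (1998); arXiv:chao-dyn/9612022.
4. S. V. Ershov and A. B. Potapov, Physica D **86**, 523 (1995).
5. W. Just, *On the collective motion in globally coupled chaotic systems*, arXiv:chao-dyn/9703017.
6. T. Chawanya and S. Morita, Physica D **116**, 44 (1998).
7. S. Morita and T. Chawanya, Phys. Rev. E **65**, 046201 (2002).
8. G. Keller, Progr. Probab. **46**, 183 (2000).
9. J.-B. Bardet, G. Keller and R. Zweimüller, Commun. Math. Phys. **292**, 237 (2009).
10. M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: a review*, arXiv:2211.11245.
11. V. Baladi and D. Smania, Nonlinearity **21**, 677 (2008).
12. A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).
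13. F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982).
14. G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **28**, 141 (1999).
15. N. Nakagawa and T. S. Komatsu, Phys. Rev. E **59**, 1675 (1999).
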